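# Inner transfer functions, observability and the Jones index of non-commutative Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gohm proved that an observable repeated interaction has an inner transfer function, and proved the converse for finite-dimensional systems. We prove the converse for every stationary non-commutative Markov chain whose noise state is not pure. There is no restriction on dimension or type, and "inner" can be weakened to "bounded below". For atomic system algebras with faithful states, such as $B(\ell^2)$, "injective" suffices. If such a chain is ergodic, one average of its observability Gramian is the reciprocal of a Jones–Kosaki index, so it equals $1$ or is at most $1/2$. Hence an ergodic faithful chain on $B(\mathfrak h)$ is automatically asymptotically complete if its stationary density matrix has an eigenvalue larger than $1/\sqrt2$. Examples show that non-purity and atomicity cannot be dropped and that $1/2$ is optimal.

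## 1. Known and new results

### The model

All Hilbert spaces are separable. An *interaction* [1] is a unitary $U:H\otimes K\to H\otimes P$ with unit vectors satisfying $U(\Omega_H\otimes\Omega_K)=\Omega_H\otimes\Omega_P$. We always assume $\dim P\ge2$. For an orthonormal basis $(\epsilon_j)$ of $P$, write
$$U(h\otimes\Omega_K)=\sum_jA_jh\otimes\epsilon_j,\qquad Z=\sum_jA_j^*(\cdot)A_j .$$
Gohm associates to $U$ a linear system over the free semigroup. Its transfer function $\Theta$ defines a contractive multi-analytic operator $M_\Theta$. The observability Gramian is the increasing limit
$$\Gamma=\lim_nZ^n(|\Omega_H\rangle\langle\Omega_H|),$$
and the system is *observable* if $\Gamma$ is invertible. The function $\Theta$ is *inner* if $M_\Theta$ is isometric.

A *chain* consists of von Neumann algebras $\mathcal A\subset B(H)$ and $\mathcal C\subset B(K)$ with cyclic unit vectors $\Omega_H,\Omega_K$, inducing states $\varphi,\psi$, and an automorphism $\alpha$ of $\mathcal A\bar\otimes\mathcal C$ preserving $\varphi\otimes\psi$. It defines an interaction with $P=K$ by
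$$U^*y(\Omega_H\otimes\Omega_K)=\alpha(y)(\Omega_H\otimes\Omega_K).$$
Taking weak closures, this includes the $C^*$-algebraic chains of [1, §5].

The chain is *faithful* if $\varphi$ and $\psi$ are faithful. In that case $\psi$ is not pure, and observability is the asymptotic completeness of Kümmerer and Maassen [4]; see [1, 5]. The chain is *ergodic* if its transition operator $\Phi(a)=(\mathrm{id}\otimes\psi)\alpha(a\otimes1)$ on $\mathcal A$ fixes only the scalars.

### What was known

The main theorem of [1] is the following.

**Theorem (Gohm [1, Theorem 5.2]).** *Observability is equivalent to each of these conditions: $\Gamma=1$; $Z$ fixes only the scalars; the wave operator $W$ is unitary. It implies that $\Theta$ is inner. If $\dim H<\infty$, the converse holds.*

Dey and Haria [2] replaced the vacuum vector by a subprocess and extended the implication "observable $\Rightarrow$ inner" to that model. Gohm [3] extended the observability criterion to weak Markov processes. Gohm, Haag and Kümmerer [6] characterised asymptotic completeness of tight transitions on $B(\mathfrak h)$ by universal preparability of states and by an observability property of the time-reversed system. To my knowledge, no general converse "inner $\Rightarrow$ observable" was known in infinite dimensions.

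Gohm [7] computed the Jones index of the range of certain endomorphisms as the probabilistic index of a completely positive map on a matrix algebra. This is the closest precedent for Theorem 2(ii) below. Its classical precedents are Friedman's weight theorem for road colourings [8] and Le Jan's theorem on atomic random invariant measures [9].

### What is new

**Theorem 1.** *For every chain in which $\psi$ is not pure, the following are equivalent:*

1. *the chain is observable;*
2. *$\Theta$ is inner;*
3. *$M_\Theta$ is bounded below.*

*Thus $\inf_{\|u\|=1}\|M_\Theta u\|$ is always $0$ or $1$.*

Now let $\mathcal A$ be *atomic*, that is, a direct sum of type I factors, and let $\varphi$ be faithful. Choose matrix units $u_{ij}$ with $\varphi(u_{ij})=\delta_{ij}\rho_j$. They are indexed by pairs $i\sim j$, meaning that $i$ and $j$ belong to the same summand. Put
$$w_j=\frac{\rho_j}{\sum_{i\sim j}\rho_i},\qquad
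\kappa=\sum_{i\sim j}w_j\,\langle u_{ji}\Omega_H,\Gamma u_{ji}\Omega_H\rangle .$$
Since $\sum_{i\sim j} w_j\|u_{ji}\Omega_H\|^2=1$, the number $\kappa$ is the value of a normal state at $\Gamma$. Let $\mathcal M=\mathcal A\bar\otimes\mathcal C^{\otimes\infty}$. Let $\mathcal B\subset\mathcal M$ be the algebra generated by the outgoing noise, defined in §5.

**Theorem 2.** *Consider a faithful chain with $\mathcal A$ atomic and $\mathcal C$ arbitrary.*

*(i) The chain is observable if and only if $M_\Theta$ is injective.*

*(ii) If the chain is ergodic, the state-preserving conditional expectation $\mathcal M\to\mathcal B$ has finite Kosaki index $1/\kappa$, and $\kappa\ge\max_j\rho_jw_j$. Moreover $\kappa=1$ if the chain is observable, and $\kappa\le1/2$ otherwise. If in addition $\mathcal A$ and $\mathcal C$ are factors, then*
$$1/\kappa\in\{4\cos^2(\pi/n):n\ge3\}\cup[4,\infty).$$

*(iii) The chain is observable if and only if it is ergodic and $\kappa>1/2$. In particular, if $\mathcal A=B(\mathfrak h)$ and $\max_j\rho_j>1/\sqrt2$, then ergodicity of $\Phi$ is equivalent to observability.*

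Part (iii) replaces a uniform lower bound on $\Gamma$ by one scalar inequality. When it holds, this inequality is already witnessed by finitely many matrix entries of some $Z^n(|\Omega_H\rangle\langle\Omega_H|)$, even if $\dim H=\infty$.

**Theorem 3 (sharpness).**

*(i) For every $(\mathcal C,\psi)$ with $\psi$ pure and every $\gamma\in[0,1]$, there is a non-observable chain with this noise and $M_\Theta^*M_\Theta=\gamma^21$.*

*(ii) There is a faithful, commutative, mixing chain that is not observable and has $M_\Theta$ injective.*

*(iii) There is a faithful, ergodic, non-observable chain with $\mathcal A$ atomic and $\kappa=\max_j\rho_jw_j=1/2$.*

By Theorems 1 and 3(i), Gohm's converse holds for all chains with a given noise exactly when the noise state is not pure. For general interactions, including pure noise, Proposition 4 below gives a sufficient condition that contains his finite-dimensional case.

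## 2. Reduction to two projections

Let $L=H\otimes K^{\otimes\infty}$, with the infinite product taken along $\Omega_K$, and let $\Omega$ be its vacuum vector. Finite tensor products are embedded in $L$ using vacuum vectors. Let $p$ be the projection onto $H$.

Write $U(n)=U_n\cdots U_1$, where $U_k$ acts on $H$ and the $k$-th copy of $K$. Moving the first $n$ noise factors to the front turns $U(n)$ into a unitary $\Lambda_n:L\to P^{\otimes n}\otimes L$. These unitaries satisfy
$$\Lambda_{n+m}=(1\otimes\Lambda_m)\Lambda_n,\qquad \Lambda_n\Omega=\Omega_P^{\otimes n}\otimes\Omega .$$
The isometries $V_j\xi=\Lambda_1^*(\epsilon_j\otimes\xi)$ have orthogonal ranges and satisfy $pV_j=A_j^*p$. They form the minimal isometric dilation of $(A_j^*)$.

Put
$$p_n=\Lambda_n^*(1\otimes p)\Lambda_n,\qquad e_n=\Lambda_n^*(1\otimes|\Omega\rangle\langle\Omega|)\Lambda_n .$$
Then $p_n$ projects onto $H\otimes K^{\otimes n}$, so $p_n\uparrow1$. The $e_n$ increase to the projection $e$ onto the closed span of the vectors $V_{j_1}\cdots V_{j_n}\Omega$. We have
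$$\Lambda_ne\Lambda_n^*=1\otimes e,\tag{1}$$
so $e$ commutes with every $V_j$.

In the notation of [1], $e=\widehat W^*\widehat W$ and $\Gamma=pe|_H$. Theorems 3.3, 4.3 and 5.2 of [1] give:

- The system is observable if and only if $e=1$.
- $M_\Theta^*M_\Theta$ is unitarily equivalent to the compression of $e$ to $\ker p$.

Thus $M_\Theta$ is injective if and only if $\ker p\cap\ker e=0$. If $M_\Theta$ is bounded below by $\gamma>0$, then
$$\|\xi\|\le\|p\xi\|+\gamma^{-1}\|e(1-p)\xi\|\le(1+\gamma^{-1})\|p\xi\|+\gamma^{-1}\|e\xi\| .$$
Therefore
$$M_\Theta\text{ bounded below}\ \Longrightarrow\ p+e\text{ invertible}.\tag{2}$$

**Proposition 4.** *Let $U$ be any interaction. Suppose that for each $h$ in a dense subset of $H$ there is an $n$ such that the family $(A_{j_1}^*\cdots A_{j_n}^*h)_{j_1,\dots,j_n}$ is linearly dependent. If $M_\Theta$ is bounded below, the system is observable.*

The hypothesis holds if $\dim H<\infty$, if two of the $A_j$ commute, or if two of them are band matrices on $\ell^2(\mathbb N)$.

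*Proof.* Suppose $\xi\in\ker e$ is a unit vector. Choose $h$ in the dense set with $\|p\xi-h\|<\varepsilon$. A linear dependence with coefficients of $\ell^2$-norm one gives an isometry $V=\sum c_{j_1\dots j_n}V_{j_1}\cdots V_{j_n}$ with $pVh=0$. Then $eV\xi=0$ and $\|pV\xi\|=\|pV(p\xi-h)\|<\varepsilon$. This contradicts (2) for small $\varepsilon$. ∎

## 3. Sums of two subalgebras

For a subalgebra $\mathcal P$ with a state-preserving conditional expectation $E_{\mathcal P}$, write $e_{\mathcal P}$ for the Jones projection. The next lemma uses the convex hull argument from Popa's intertwining technique [10].

**Lemma 5.** *Let $\mathcal N$ be a von Neumann algebra with a faithful normal finite trace $\tau$. Let $\mathcal P,\mathcal Q$ be unital von Neumann subalgebras with $\mathcal Q\ne\mathcal N$. Suppose that a bounded sequence of self-adjoint elements $c_n\in\mathcal N$ satisfies, for every nonzero $\xi\in L^2(\mathcal N)$,*
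$$\|e_{\mathcal P}(\xi c_n)\|_2\to0,\qquad \liminf_n\|\xi c_n\|_2>0 .\tag{3}$$
*Then $e_{\mathcal P}+e_{\mathcal Q}$ is not invertible.*

*Proof.* Suppose $e_{\mathcal P}+e_{\mathcal Q}\ge\delta>0$. Let $\mathrm{Tr}$ be the canonical trace on the basic construction $\langle\mathcal N,e_{\mathcal P}\rangle$, so that $\mathrm{Tr}(xe_{\mathcal P}y)=\tau(xy)$.

Consider the convex hull of the operators $ue_{\mathcal P}u^*$, with $u\in\mathcal Q$ unitary. It is bounded in operator norm and in $L^2(\mathrm{Tr})$, so its $\sigma$-weak closure is also its $L^2(\mathrm{Tr})$-closure. Let $S\ge0$ be the element of least $L^2(\mathrm{Tr})$-norm in this closure. By uniqueness, $S$ commutes with $\mathcal Q$.

The projection $q=1-e_{\mathcal Q}$ is nonzero, commutes with $\mathcal Q$, and satisfies $qe_{\mathcal P}q\ge\delta q$. Hence $qSq\ge\delta q$, and $S\ne0$.

Write $\hat x$ for the vector in $L^2(\mathcal N)$ defined by $x\in\mathcal N$. By (3), $S'\hat c_n\to0$ for every finite convex combination $S'$ of the $ue_{\mathcal P}u^*$. Also
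$$\|(S-S')\hat c_n\|_2=\|(S-S')c_ne_{\mathcal P}\|_{2,\mathrm{Tr}}\le\|c_n\|\,\|S-S'\|_{2,\mathrm{Tr}} .$$
Therefore $S\hat c_n\to0$.

Choose $y\in\mathcal N$ with $\xi=S\hat y\ne0$. For $b\in\mathcal Q$,
$$|\langle\hat b,\xi c_n\rangle|=|\langle b\hat c_n,S\hat y\rangle|=|\langle S\hat c_n,\widehat{b^*y}\rangle|\le\|S\hat c_n\|_2\,\|y\|\,\|b\|_2 .$$
Thus $e_{\mathcal Q}(\xi c_n)\to0$. Together with (3), this contradicts $e_{\mathcal P}+e_{\mathcal Q}\ge\delta$. ∎

We remove the trace assumption by passing to the continuous core.

**Proposition 6.** *Let $\mathcal M=\mathcal A\bar\otimes\mathcal C^{\otimes\infty}$, with $\mathcal C\ne\mathbb C$, act on the GNS space $(L,\Omega)$ of a faithful normal product state $\varphi\otimes\psi^{\otimes\infty}$. Let $\mathcal B\subsetneq\mathcal M$ be a unital von Neumann subalgebra invariant under the modular group. Then $e_{\mathcal A}+e_{\mathcal B}$ is not invertible.*

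*Proof.* **Step 1: a finite corner of the core.** Let $\Delta$ and $J$ be the modular operator and conjugation. On $L^2(\mathbb R,ds;L)$ let $D=\log\Delta+s$ and $\lambda_t=e^{itD}$. The crossed product $\widetilde{\mathcal M}$ by the modular group is generated by the $\lambda_t$ and by $\mathcal M$ acting pointwise. Its elements are decomposable operators $X=(X(s))_s$.

The dual weight is $X\mapsto\int\langle\Omega,X(s)\Omega\rangle ds$, and its modular group is $\mathrm{Ad}\,\lambda_t$. Hence
$$\tau(X)=\int e^{-s}\langle\Omega,X(s)\Omega\rangle\,ds$$
is a faithful normal semifinite trace on $\widetilde{\mathcal M}$ [11, X.1 and XII.1]. For a modular invariant subalgebra of $\mathcal M$, a tilde denotes the algebra it generates with the $\lambda_t$.

For $R>0$ put
$$r=1_{[-R,R]}(D),\qquad \Xi(s)=e^{-s/2}1_{[-R,R]}(s)\Omega,$$
$$\mathcal N=r\widetilde{\mathcal M}r,\qquad\mathcal P=r\widetilde{\mathcal A}r,\qquad\mathcal Q=r\widetilde{\mathcal B}r .$$
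Then $r\Xi=\Xi$ and $\tau(X)=\langle\Xi,X\Xi\rangle$ on $\mathcal N$. We identify $L^2(\mathcal N)$ with $\overline{\mathcal N\Xi}$. The vectors $rx\lambda_t\Xi$, with $x\in\mathcal M$ and $t\in\mathbb R$, are total in this space.

Acting pointwise, $e_{\mathcal A}$ commutes with $D$. Since $\lambda_t\Xi$ takes values in $\mathbb C\Omega$,
$$e_{\mathcal A}\,rx\lambda_t\Xi=rE_{\mathcal A}(x)\lambda_t\Xi .$$
So $e_{\mathcal A}$ restricts to $e_{\mathcal P}$ on $L^2(\mathcal N)$. Likewise $e_{\mathcal B}$ restricts to $e_{\mathcal Q}$.

Take $0\ne x\in\mathcal M$ with $E_{\mathcal B}(x)=0$, and fix $R$ so large that $rx\Xi\ne0$. This vector is killed by $e_{\mathcal Q}$, so $\mathcal Q\ne\mathcal N$. By Lemma 5, it remains to construct a sequence satisfying (3).

**Step 2: the sequence.** Choose $0\ne c=c^*\in\mathcal C$ with $\psi(c)=0$, and place it at any one site. Let $\mu_0$ be the spectral measure of $\log\Delta$ in the vector $c\Omega$. Since $c\Omega=J\Delta^{1/2}c\Omega$, the support of $\mu_0$ is symmetric about $0$.

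Let $d_n$ be $c\otimes c$ placed at sites $n,n+1$, and put $c_n=rd_nr$. The spectral measure of $\log\Delta$ in $d_n\Omega$ is $\mu=\mu_0*\mu_0$, and its support contains $0$. Consequently the bounded function
$$k(s)=1_{[-R,R]}(s)\,\mu([-R-s,R-s])$$
is strictly positive on $(-R,R)$. So $k(D)$ is a positive element of $\mathcal N$ with full support.

Let $\mathcal M_m=\mathcal A\bar\otimes\mathcal C^{\otimes m}$, let $X\in r\widetilde{\mathcal M}_mr$, and let $n>m$. The subspace of $L$ in which the $n$-th noise factor is orthogonal to $\Omega_K$ is invariant under $\mathcal M_m$ and $\Delta^{it}$. The function $Xc_n\Xi=Xd_n\Xi$ takes values in this subspace, so
$$e_{\mathcal P}(Xc_n\Xi)=0 .$$

Next, $X^*X\Xi$ takes values in $\overline{\mathcal M_m\Omega}$. The vector $(d_nrd_n\Xi)(s)$ is in the vacuum outside sites $n,n+1$. Its projection onto $\overline{\mathcal M_m\Omega}$ is therefore its projection onto $\mathbb C\Omega$, which is $k(s)\Xi(s)$. Hence
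$$\|Xc_n\|_2^2=\tau(X^*Xc_n^2)=\langle X^*X\Xi,d_nrd_n\Xi\rangle=\tau(X^*Xk(D)).$$

As $m$ varies, these $X$ are dense in $L^2(\mathcal N)$, and $(c_n)$ is bounded. So every nonzero $\xi\in L^2(\mathcal N)$ satisfies $e_{\mathcal P}(\xi c_n)\to0$ and $\|\xi c_n\|_2\to\|\xi k(D)^{1/2}\|_2>0$. This is (3). ∎

## 4. Proof of Theorem 1

The implications $1\Rightarrow2\Rightarrow3$ follow from §2. Assume that $M_\Theta$ is bounded below. By (2), $p+e\ge\delta$ for some $\delta>0$.

The states need not be faithful, so we work with the commutants. The vacuum vectors are separating for $\mathcal A'$ and $\mathcal C'$. Since $\psi$ is not pure, $\mathcal C'\ne\mathbb C$. By the commutation theorem for tensor products, $\mathrm{Ad}\,U^*$ is an automorphism of $\mathcal A'\bar\otimes\mathcal C'$, and it preserves the vacuum state.

On $L$ define
$$\mathcal M^\circ=\mathcal A'\bar\otimes(\mathcal C')^{\otimes\infty},\qquad
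\mathcal B_n^\circ=U(n)^*\big(1\otimes(\mathcal C')^{\otimes n}\big)U(n).$$
The vacuum state is faithful on $\mathcal M^\circ$. The algebras $\mathcal B_n^\circ$ increase. They are modular invariant, because state-preserving automorphisms commute with the modular group. Let $\mathcal B^\circ\subset\mathcal M^\circ$ be the von Neumann algebra they generate.

The GNS space $L^\circ=\overline{\mathcal M^\circ\Omega}$ is the tensor product of $\overline{\mathcal A'\Omega_H}$ with copies of $\overline{\mathcal C'\Omega_K}$. It reduces $U(n)$, $p$ and $e_n$. On $L^\circ$, the operator $p$ projects onto $\overline{\mathcal A'\Omega}$, and $e_n$ projects onto $\overline{\mathcal B_n^\circ\Omega}$. Thus $e_{\mathcal A'}+e_{\mathcal B^\circ}\ge\delta$ on $L^\circ$. Proposition 6 gives $\mathcal B^\circ=\mathcal M^\circ$.

On all of $L$, the projection $e_m$ commutes with $\mathcal B_n^\circ$ for $m\ge n$. Hence $e$ commutes with $\mathcal M^\circ$.

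Choose $c\in\mathcal C'$ such that $c\Omega_K$ is a unit vector orthogonal to $\Omega_K$, and let $c^{(n)}$ be its copy at site $n$. For every $\xi\in L$, approximation by vectors in $H\otimes K^{\otimes m}$ gives
$$\|c^{(n)}\xi\|\to\|\xi\|,\qquad pc^{(n)}\xi\to0 .$$
If $e\xi=0$, then also $ec^{(n)}\xi=0$, and $p+e\ge\delta$ forces $\xi=0$. So $e=1$. ∎

## 5. Proof of Theorem 2

The chain is now faithful, so $\Omega$ is cyclic and separating for $\mathcal M$. Let $\omega,\Delta,J$ be the associated state, modular operator and conjugation.

The maps $\alpha_n=\mathrm{Ad}\,U(n)^*$ are $\omega$-preserving automorphisms of $\mathcal M$ that map $\mathcal M_n=\mathcal A\bar\otimes\mathcal C^{\otimes n}$ onto itself. The increasing algebras $\mathcal B_n=\alpha_n(1\otimes\mathcal C^{\otimes n})$ generate the *output algebra* $\mathcal B$. It is modular invariant, so there is an $\omega$-preserving conditional expectation $E:\mathcal M\to\mathcal B$. Its Jones projection is $e$. The chain is therefore observable exactly when $\mathcal B=\mathcal M$.

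The algebra $\mathcal B$ is isomorphic to $(\mathcal C,\psi)^{\otimes\infty}$. As an infinite tensor power of a nontrivial algebra in a faithful state, it has no minimal projections.

We use these standard facts about the basic construction $\langle\mathcal M,e\rangle=J\mathcal B'J$; see [12] and [13, §2].

- There is a faithful normal semifinite operator-valued weight $\widehat E$ from $\langle\mathcal M,e\rangle$ to $\mathcal M$ with $\widehat E(e)=1$. When $\widehat E(1)$ is a scalar, it is the Kosaki index of $E$.
- The weight $\widehat\omega=\omega\circ\widehat E$ has modular group $\mathrm{Ad}\,\Delta^{it}$. In particular it is tracial on its centralizer, which consists of the elements commuting with all $\Delta^{it}$.
- $\widehat\omega(eYe)=\langle\Omega,Y\Omega\rangle$ for positive $Y\in\langle\mathcal M,e\rangle$.

The main point is that averaging $e$ over the system algebra alone already makes it commute with all of $\mathcal M$.

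**Lemma 7.** *The positive contraction $T=\sum_{i\sim j}w_j\,u_{ij}\,e\,u_{ji}$ is injective and commutes with $\mathcal M$ and $\Delta^{it}$. Moreover*
$$\widehat E(T)=1,\qquad\langle\Omega,T\Omega\rangle=\kappa,\qquad\Lambda_nT\Lambda_n^*=1\otimes T .$$

*Proof.* For $n\ge0$, with $\alpha_0=\mathrm{id}$, define
$$\Psi_n(Y)=\sum_{i\sim j}w_j\,\alpha_n(u_{ij})\,Y\,\alpha_n(u_{ji}).$$
This is a normal conditional expectation of $\langle\mathcal M,e\rangle$ onto the relative commutant of $\alpha_n(\mathcal A)$.

The matrix units $v_{ij}=\alpha_n(u_{ij})$ satisfy $\Delta^{it}v_{ij}\Delta^{-it}=(\rho_i/\rho_j)^{it}v_{ij}$. The KMS condition therefore gives, for $Y\ge0$,
$$\widehat\omega(v_{ij}Yv_{ji})=\frac{\rho_i}{\rho_j}\widehat\omega(v_{jj}Yv_{jj}),\qquad\sum_j\widehat\omega(v_{jj}Yv_{jj})=\widehat\omega(Y).$$
For each fixed $j$ we have $\sum_{i\sim j}w_j\rho_i/\rho_j=1$. Hence $\widehat\omega\circ\Psi_n=\widehat\omega$.

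Put $T_n=\Psi_n(e)$, so that $T_0=T$. Each $T_n$ lies in the centralizer of $\widehat\omega$. Also $\widehat E(T_n)=\sum_{i\sim j}w_jv_{ii}=1$, so $\widehat\omega(T_n)=1$.

By (1), $\Lambda_nT_n\Lambda_n^*=1\otimes T$. Hence $\langle\Omega,T_n\Omega\rangle=\langle\Omega,T\Omega\rangle=\kappa$.

Both $e$ and $\alpha_n(\mathcal A)$ commute with $\mathcal B_n$. So $T_n$ commutes with $\mathcal B_n$ as well as with $\alpha_n(\mathcal A)$. These two algebras generate $\mathcal M_n$, so $T_n$ commutes with $\mathcal M_n$, and in particular with $\mathcal A$. For $m\in\{0,n\}$ it follows that
$$\widehat\omega(T_nT_m)=\widehat\omega\big(\Psi_m(T_n^{1/2}eT_n^{1/2})\big)=\widehat\omega(T_n^{1/2}eT_n^{1/2})=\widehat\omega(eT_ne)=\kappa .$$
This also holds for $n=0$. Therefore
$$\widehat\omega\big((T_n-T_0)^2\big)=\kappa-2\kappa+\kappa=0 .$$
So $T=T_n$ for all $n$. Hence $T\in\mathcal M'$ and $\Lambda_nT\Lambda_n^*=1\otimes T$.

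Finally, $T\xi=0$ implies $eu_{jj}\xi=0$ for all $j$, hence $e\xi=0$ and $\xi\perp\Omega$. Thus $\ker T$ is an $\mathcal M$-invariant subspace orthogonal to a cyclic vector, and so it is zero. ∎

Put $t=JTJ$. It belongs to $\mathcal B'\cap\mathcal M$, is fixed by the modular group, and satisfies $t\Omega=T\Omega$.

### Proof of (i)

Observability implies that $M_\Theta$ is isometric. Conversely, suppose $\mathcal B\ne\mathcal M$. We construct a nonzero vector in $\ker p\cap\ker e$.

For $0<\varepsilon<1$ let $z=1_{[\varepsilon,1]}(t)$ and $z'=JzJ$. Then $z'\le T/\varepsilon$. Also $ze=z'e$, because $za\Omega=az\Omega=z'a\Omega$ for $a\in\mathcal B$.

Let $f$ be a finite sum of the $u_{jj}$ with $\varphi(1-f)\le\varepsilon^2$. Let $s\in\mathcal B$ be the support projection of $E(z(1-f)z)$. The operator
$$Y=(1-f)ze=(1-f)z'e$$
lies in the centralizer of $\widehat\omega$. Its right support is $se$, since $Y^*Y=E(z(1-f)z)e$. Its left support is at most $(1-f)z'$. By traciality,
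$$\omega(s)=\widehat\omega(se)\le\widehat\omega((1-f)z')\le\varepsilon^{-1}\widehat\omega\big((1-f)T(1-f)\big)=\varepsilon^{-1}\varphi(1-f)\le\varepsilon .$$

Put $b=1-s$ and $g=zb$, which is a projection. Then $E(g(1-f)g)=0$, so $g\le f$. As $\varepsilon\to0$, we have $b\to1$ strongly by the estimate above, and $z\to1$ strongly because $t$ is injective.

Fix $0\ne y\in\mathcal M$ with $E(y)=0$, and set
$$y_\varepsilon=E(z)\,gyg-z\,E(gyg).$$
The element $E(z)$ is central in $\mathcal B$, and $z$ commutes with $\mathcal B$. Hence $y_\varepsilon\in g\mathcal Mg$ and $E(y_\varepsilon)=0$. Since $y_\varepsilon\to y$ strongly, we can fix $\varepsilon$ with $y_\varepsilon\ne0$.

The space $\mathcal X=(b\mathcal Bb)\,y_\varepsilon$ is contained in $g\mathcal Mg\cap\ker E$. We claim that it is infinite-dimensional. The left annihilator of $y_\varepsilon$ in $b\mathcal Bb$ is a proper $\sigma$-weakly closed left ideal. So it equals $(b\mathcal Bb)(b-b_0)$ for some projection $0\ne b_0\le b$ in $\mathcal B$. The map $a\mapsto ay_\varepsilon$ is then injective on $b_0\mathcal Bb_0$, which is infinite-dimensional because $\mathcal B$ has no minimal projections.

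On the other hand, $E_{\mathcal A}$ maps $\mathcal X\subset f\mathcal Mf$ into the finite-dimensional space $f\mathcal Af$. So some $0\ne x\in\mathcal X$ has $E_{\mathcal A}(x)=0$. Then $0\ne x\Omega\in\ker p\cap\ker e$. ∎

### Proof of (ii)

Define the isometry $V\xi=\Lambda_1^*(\Omega_K\otimes\xi)$. It satisfies $V\Omega=\Omega$, $pV=pVp$, and $pVa\Omega=\Phi(a)\Omega$ for $a\in\mathcal A$.

Lemma 7 gives $Vt\Omega=t\Omega$. Applying $p$ shows that $\Phi$ fixes $E_{\mathcal A}(t)$. By ergodicity, $E_{\mathcal A}(t)=\kappa1$. So $\xi=t\Omega-\kappa\Omega$ satisfies $V\xi=\xi$ and $p\xi=0$. For every $n$,
$$p_n\xi=p_nV^n\xi=V^np\xi=0 .$$
Thus $T\Omega=\kappa\Omega$. Since $\Omega$ is separating for $\mathcal M'$, we obtain $T=\kappa1$.

From $e\ge|\Omega\rangle\langle\Omega|$ we get $T\ge w_j|u_{jj}\Omega\rangle\langle u_{jj}\Omega|$, so $\kappa\ge w_j\rho_j>0$. From $\widehat E(T)=1$ we get $\widehat E(1)=1/\kappa$, which is the index formula. If $\mathcal A$ and $\mathcal C$ are factors, then so are $\mathcal M$ and $\mathcal B$. The restriction on $1/\kappa$ is then Jones's theorem, as extended to arbitrary factors by Kosaki [12].

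If the chain is observable, then $\Gamma=1$ and $\kappa=1$. For the other case we use the Pimsner–Popa inequality [14], which can be derived here directly, without factoriality.

Enumerate the elements $\sqrt{w_j}\,u_{ij}$ as $a_k$. Then $\sum a_ka_k^*=1$ and $\sum a_kea_k^*=\kappa1$. For $y\in\mathcal M$ put $b_k=E(a_k^*y)$. We have
$$\sum_kb_k^*b_k\,e=ey^*Tye=\kappa E(y^*y)e,\qquad\sum_ka_kb_k\Omega=Ty\Omega=\kappa y\Omega .$$
So the column $(b_k)$ is bounded and $\kappa y=\sum a_kb_k$. The row $(a_k)$ is a contraction, so $\kappa^2y^*y\le\sum b_k^*b_k=\kappa E(y^*y)$. Thus $E(x)\ge\kappa x$ for all $x\ge0$.

If $\mathcal B\ne\mathcal M$, choose a self-adjoint $y\in\ker E$ of norm one with $1$ in its spectrum. Then $1=E(1+y)\ge\kappa(1+y)$, so $\kappa\le1/2$. ∎

### Proof of (iii)

By (ii), it remains to show that observability implies ergodicity. Suppose $\Phi(a)=a$ and $\varphi(a)=0$. Then $pVa\Omega=a\Omega$. Since $V$ is isometric, $Va\Omega=a\Omega$, and so $\Lambda_na\Omega=\Omega_K^{\otimes n}\otimes a\Omega$. This gives $e_na\Omega=0$ for all $n$. If $e=1$, then $a=0$.

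For $\mathcal A=B(\mathfrak h)$ we have $w_j=\rho_j$. An ergodic chain therefore has $\kappa\ge\max_j\rho_j^2$, which gives the last assertion. ∎

**Remark.** Suppose $\mathcal A=M_n$, $\varphi$ is the normalised trace and $d=\dim K<\infty$. Then $\kappa=\mathrm{Tr}\,\Gamma/n^2$. The input space $\mathcal U=(p_1-p)L$ has dimension $(d-1)n^2$, and (1) gives $\mathrm{Tr}((p_1-p)e)=(d-1)\mathrm{Tr}\,\Gamma$. For an ergodic faithful chain, the coefficients $\Theta^{(\beta)}$ of the transfer function therefore satisfy
$$\frac1{\dim\mathcal U}\sum_\beta\|\Theta^{(\beta)}\|_{\mathrm{HS}}^2=\frac1{\mathrm{Ind}\,E}.$$
So $\Theta$ is inner as soon as this mean square gain exceeds $1/2$.

## 6. Proof of Theorem 3

### (i) Pure noise

Here $\mathcal C=B(K)$. Choose an orthonormal basis $\epsilon_0=\Omega_K,\epsilon_1,\dots$ of $K$. On $K^{\otimes\infty}$, with vacuum $\Omega_\infty$, let $S_j\eta=\epsilon_j\otimes\eta$. The closed span $F$ of the vectors $S_1^n\Omega_\infty$, $n\ge0$, is invariant under all $S_j^*$. Put
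$$v=(\gamma,\sqrt{1-\gamma^2}),\qquad G=F^\perp\otimes v,$$
$$H=(K^{\otimes\infty}\otimes\mathbb C^2)\ominus G,\qquad\Omega_H=\Omega_\infty\otimes(1,0).$$
Then $H$ is invariant under the $S_j^*\otimes1$. Let $A_j$ be their restrictions to $H$.

The isometry $h\otimes\Omega_K\mapsto\sum_jA_jh\otimes\epsilon_j$ fixes $\Omega_H\otimes\Omega_K$. For $n\ge1$ we have $S_0S_1^n\Omega_\infty\otimes v\in G$. So the range of this isometry is orthogonal to all the vectors $(S_1^n\Omega_\infty\otimes v)\otimes\epsilon_0$, $n\ge1$. Its domain and range thus both have infinite codimension in $H\otimes K$, and it extends to a unitary $U$. Take $\mathcal A=B(H)$ and $\alpha=\mathrm{Ad}\,U^*$.

Since $H\supset\Omega_\infty\otimes\mathbb C^2$, the tuple $(S_j\otimes1)$ is a minimal isometric dilation of $(A_j^*)$. Minimal isometric dilations are unique up to a unitary fixing $H$ [15], so we may identify it with $(V_j)$. Then $\ker p=G$, and $e$ projects onto $K^{\otimes\infty}\otimes(1,0)$. Thus $e\ne1$, and its compression to $G$ is $\gamma^21$. ∎

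### (ii) An injective transfer function without observability

We need a commutative chain for which $pL+eL$ is dense and $e\ne1$. Dense sums of two function algebras are familiar from the theory of extreme doubly stochastic measures; compare Losert [16]. We build such a pair compatibly with a Markov dynamics.

**The underlying shift.** Let $\Sigma=\mathbb R^{\mathbb N}$ carry the standard Gaussian product measure $\nu$. Let $Y=\{\pm1\}\times\Sigma^{\mathbb N}$ carry the product of the uniform measure and $\nu^{\mathbb N}$. Write its points as $(z,b_1,b_2,\dots)$, where $b_m=(b_m^1,b_m^2,\dots)$. Define
$$\theta(z,b_1,b_2,\dots)=(z\operatorname{sgn}b_1^1,\,b_2,b_3,\dots),\qquad z_m=z\circ\theta^m .$$
The variable $b_1$ is independent of $\theta$. Moreover $\theta$ is the Bernoulli shift in the i.i.d. coordinates $(z_{m-1},|b_m^1|,b_m^2,b_m^3,\dots)$, $m\ge1$.

**The state variable.** Take a countable total subset of $L^2(\nu)$ consisting of $\pm1$-valued functions of finitely many coordinates. Enumerate all nonempty finite sequences from this set as $(\chi_{k,1},\dots,\chi_{k,n_k})$, $k\ge1$. Choose integers $1<\ell_1<\ell_2<\cdots$ so that the $\chi_{k,j}$ depend only on coordinates with index below $\ell_k$.

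Put $\varepsilon_k=2^{-k}/\sqrt{n_k+1}$ and define
$$h_{k,0}=b_1^{\ell_k}+\varepsilon_kz,\qquad h_{k,j}=\chi_{k,j}(b_1)\,(h_{k,j-1}\circ\theta)\quad(1\le j\le n_k).$$
Explicitly,
$$h_{k,j}=\pi_{k,j}\,(b_{j+1}^{\ell_k}+\varepsilon_kz_j),\qquad\pi_{k,j}=\chi_{k,j}(b_1)\chi_{k,j-1}(b_2)\cdots\chi_{k,1}(b_j).\tag{4}$$
Let $h_k=(h_{k,0},\dots,h_{k,n_k})$ and $x=(z,h_1,h_2,\dots)$. Let $(X,\mu)$ be the space of values of $x$, with its law.

By construction $x=g(x\circ\theta,b_1)$ for a measurable map $g:X\times\Sigma\to X$. This map sends $\mu\times\nu$ to $\mu$.

**The fibres of $g$ are nonatomic.** Let $\mathcal F_k$ be the $\sigma$-algebra generated by $z$ and all $b_m^\ell$ with $\ell<\ell_k$. By (4), conditionally on $\mathcal F_k$ the vector $h_k$ is Gaussian with identity covariance and a mean of norm $2^{-k}$. Its conditional density relative to the standard Gaussian measure thus has squared $L^2$-norm $\exp(4^{-k})$.

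The variables $z,b_1^1,h_1,\dots,h_{k-1}$ are $\mathcal F_k$-measurable. By Jensen's inequality, the conditional density of $h_k$ given just these variables has squared $L^2$-norm at most $\exp(4^{-k})$.

Take as reference measure the product of the uniform measure on $\{\pm1\}$ and standard Gaussian measures. The densities of $(z,b_1^1,h_1,\dots,h_k)$ form a martingale with squared $L^2$-norms at most $\exp(1/3)$. Hence the law of $(b_1^1,x)$ is absolutely continuous with respect to this product measure. The conditional law of $b_1^1$ given $x$ is therefore almost surely nonatomic. So are the conditional measures on the fibres of $g$.

**The chain.** By Rokhlin's theorem [17], a factor map of standard probability spaces with nonatomic fibres has an independent nonatomic complement. So there is a map $\iota:X\times\Sigma\to\Sigma$ such that $R=(g,\iota)$ is an automorphism of $(X\times\Sigma,\mu\times\nu)$ modulo null sets. Take
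$$\mathcal A=L^\infty(X,\mu),\qquad\mathcal C=L^\infty(\Sigma,\nu),\qquad\alpha(F)=F\circ R^{-1}.$$

Put $x_m=x\circ\theta^m$ and $i_m=\iota(x_m,b_m)$, so that $R(x_m,b_m)=(x_{m-1},i_m)$. The tuple $(x_0,i_1,\dots,i_n)$ has law $\mu\times\nu^n$ and generates the same $\sigma$-algebra as $(x_n,b_1,\dots,b_n)$. These $\sigma$-algebras increase to that of $Y$, because $z$ is determined by $z_n,b_1,\dots,b_n$.

Hence $L=L^2(Y)$, and under this identification $\alpha_n(F)=F(x_n,b_1,\dots,b_n)$ for $F\in\mathcal M_n$. In particular
$$pL=L^2(x),\qquad eL=L^2(b_1,b_2,\dots).$$
The chain $(x_m)$ is mixing because $\theta$ is a Bernoulli shift. It is not observable because $z\perp eL$.

Finally, (4) gives
$$\varepsilon_k\,\pi_{k,n_k}z_{n_k}=h_{k,n_k}-\pi_{k,n_k}b_{n_k+1}^{\ell_k}\in pL+eL .$$
For each $n$, the functions $\pi_{k,n}z_n$ with $n_k=n$ are total in $z\cdot L^2(b_1,\dots,b_n)$. Since $L=eL\oplus z\cdot eL$, the space $pL+eL$ is dense. Hence $\ker p\cap\ker e=0$, and $M_\Theta$ is injective. ∎

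### (iii) The constant $1/2$

Let $\mathcal A=\mathcal C=\ell^\infty(\{\pm1\})$ with the uniform states, and let $\alpha(F)(x,c)=F(xc,c)$. Then $\Phi(a)=\varphi(a)1$, so the chain is ergodic. Its output algebra is $1\otimes\mathcal C^{\otimes\infty}$, so $\Gamma=|\Omega_H\rangle\langle\Omega_H|$ and the chain is not observable. Here $w_j=1$, $\rho_j=1/2$ and $\kappa=\frac14+\frac14=\frac12$. ∎
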